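\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]

\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vre}{\varrho_\ep}
\newcommand{\tre}{\tilde\varrho_\ep}
\newcommand{\trz}{\tilde\varrho_0}
\newcommand{\vc}[1]{{\bf #1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vue}{\vu_\ep}
\newcommand{\vv}{\vc{v}}
\newcommand{\vw}{\vc{w}}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\intO}[1]{\int_\Omega #1 \dd x}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Singular limits for compressible rotating fluids with general initial data, up to strong stratification}
\author{Claude}
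\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the barotropic Navier--Stokes system in an infinite slab, with Rossby number $\ep$, Mach number $\ep^m$, Froude number $\ep^n$, Reynolds number $\ep^{-\alpha}$, and ill-prepared initial data. We identify the limit $\ep\to0$ for all $m>0$, $n\le m$, $\alpha\ge0$, including the strongly stratified case $n=m$. For $\alpha>0$ the limit is governed by the planar Euler system if $m>1$ and by the quasi-geostrophic equation if $m=1$. The convergence is strong for bounded, square integrable potential vorticity, and also for generic data of finite energy. For $\alpha=0$ the viscous versions of these systems are obtained for all data of finite energy. If $m<1$ the limit velocity vanishes, and strong convergence breaks down at $m=2/3$. The proof rests on the dispersion of the exact normal modes of the stratified fluid and on the asymptotic conservation of their energy.
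\end{abstract}

\section{Introduction}

This paper deals with the following scaled system for the \emph{density} $\vr=\vr(t,x)$ and the \emph{velocity} $\vu=\vu(t,x)$ of a barotropic gas in a rotating frame:
\begin{gather}
\partial_t\vr+\Div(\vr\vu)=0,\label{i1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\frac1\ep\vr\,\vc f\times\vu+\frac1{\ep^{2m}}\Grad p(\vr)
=\ep^\alpha\Div\mathbb S(\Grad\vu)+\frac1{\ep^{2n}}\vr\Grad G,\label{i2}\\
\mathbb S(\Grad\vu)=\mu\Big(\Grad\vu+\Grad^t\vu-\frac23\Div\vu\,\mathbb I\Big)+\eta\,\Div\vu\,\mathbb I,\qquad \mu>0,\ \eta\ge0.\label{i3}
\end{gather}
The equations are posed in $\Omega=\R^2\times(0,1)$, with the \emph{complete slip} conditions
\begin{equation}\label{i4}
\vu\cdot\vc n=0,\qquad[\mathbb S(\Grad\vu)\vc n]_{\rm tan}=0\qquad\text{on }\partial\Omega.
\end{equation}
We take $\vc f=[0,0,1]$ and $G=-x_3$. The centrifugal force is left out.

The Rossby, Mach, Froude and Reynolds numbers are $\ep$, $\ep^m$, $\ep^n$ and $\ep^{-\alpha}$. We let $\ep\to0$ in the regime
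\begin{equation}\label{i5}
m>0,\qquad n\le m,\qquad\alpha\ge0,
\end{equation}
starting from \emph{ill-prepared data}
\begin{equation}\label{i6}
\vr(0,\cdot)=\vr_{0,\ep}=\tre+\ep^m\vr^{(1)}_{0,\ep},\quad \vu(0,\cdot)=\vu_{0,\ep},\quad\text{where }\Grad p(\tre)=\ep^{2(m-n)}\tre\Grad G.
\end{equation}
The condition $n\le m$ is necessary for the static densities $\tre$ to stay in a compact subset of $(0,\infty)$. The case $n=m$ is called \emph{strong stratification}.

For $m\ge1$ one expects a planar limit velocity $\vv=\nabla_h^\perp\psi$, where $\nabla_h^\perp=[-\partial_{x_2},\partial_{x_1}]$, obeying
\begin{equation}\label{i7}
\partial_t\zeta+\vv\cdot\nabla_h\zeta=\nu\Delta_h^2\psi,\qquad\zeta=\Delta_h\psi-F\psi\qquad\text{in }(0,T)\times\R^2.
\end{equation}
Here $\nu=0$ if $\alpha>0$, and $\nu>0$ if $\alpha=0$. For $m>1$ we have $F=0$, so \eqref{i7} is the Euler or Navier--Stokes system. For $m=1$ we have $F>0$, and \eqref{i7} is the quasi-geostrophic equation.

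Feireisl and Novotn\'y \cite{FN} justified the Euler limit for $m/2>n\ge1$, $\alpha>0$, and $\vu_0\in W^{3,2}$. They treated $m=1$, $n=0$ in \cite{FN2}. The viscous problem $\alpha=0$ was studied by Feireisl, Gallagher and Novotn\'y \cite{FGN}, and by the same authors with G\'erard-Varet \cite{FGGN}. For that problem Del Santo, Fanelli, Sbaiz and Wr\'oblewska-Kami\'nska reached $n=m/2$ in \cite{DFSW1}, and then $2n\le m+1$, $n<m$ in \cite{DFSW2}. The latter paper leaves open both the range $(m+1)/2<n<m$ and strong stratification with ill-prepared data. To our knowledge, the results on strong stratification with fast rotation concern well-prepared data only, see Feireisl, Lu and Novotn\'y \cite{FLN} and Bocchi, Fanelli and Prange \cite{BFP}. Related results for the compressible Euler system are due to Chaudhuri \cite{Ch} and Mu \cite{Mu}. The case $m<1$ was considered by Fanelli \cite{Fa}, with a large bulk viscosity.

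We prove convergence to \eqref{i7} in the whole range $m\ge1$, $n\le m$, $\alpha\ge0$, for data that are merely square integrable. In the remaining part of \eqref{i5}, where $m<1$, the limit velocity is zero, and we find a threshold for strong convergence at $m=2/3$.

The restriction $m>2n$ in \cite{FN} comes from describing the waves by a system with constant coefficients, which makes gravity an error of size $\ep^{m-2n}$. Here the stratification stays in the wave operator. Its eigenvalues are no longer explicit, but a decomposition into vertical normal modes, classical in geophysics \cite{Gill}, shows that they depend strictly monotonically on the horizontal wave number. This is enough for dispersion. We then use the exact waves as test functions and subtract their energy from the total energy, in the spirit of Masmoudi \cite{Ma} and of \cite{FN}.

Section \ref{p} introduces the solutions of the primitive and target problems. The results are stated in Section \ref{m}, and Section \ref{e} collects the uniform bounds. The waves are analyzed in Section \ref{d}. The limit passage is carried out in Section \ref{c} for $m\ge1$, and completed in Section \ref{s} for $m<1$.

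\section{Preliminaries, weak solutions, target problem}\label{p}

The pressure $p\in C[0,\infty)\cap C^3(0,\infty)$ is assumed to satisfy
\begin{equation}\label{p1}
p(0)=0,\quad p'>0\text{ in }(0,\infty),\quad p'(1)=1,\quad\lim_{\vr\to\infty}\frac{p'(\vr)}{\vr^{\gamma-1}}\in(0,\infty),\quad\gamma>\frac32.
\end{equation}
We set $H(\vr)=\vr\int_1^\vr p(y)y^{-2}\dd y$, so that $H''(\vr)=p'(\vr)/\vr$, and
\[
H(\vr|r)=H(\vr)-H'(r)(\vr-r)-H(r).
\]
The subscript $h$ marks horizontal components, and $z=x_3$. Planar fields are regarded as fields on $\Omega$ with zero third component. The time $T>0$ is arbitrary but fixed.

\subsection{Static solutions}

Fix $z_*\in\R$ and define $\tre=\tre(z)$ by
\begin{equation}\label{p2}
H'(\tre)=H'(1)+\ep^{2(m-n)}(z_*-z).
\end{equation}
The choice in \cite{FN} is $z_*=0$. If $n<m$, then $\tre$ is well defined for small $\ep$ and tends to $1$. If $n=m$, then $\tre$ does not depend on $\ep$, and we require it to be positive on $[0,1]$. This is automatic for $z_*\ge1$, and every positive static state arises from some $z_*$. In both cases
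\[
\tre\to\trz>0,\qquad b_\ep:=1/p'(\tre)\to b_0>0\qquad\text{in }C^2[0,1].
\]

For $\ep\ge0$ we equip $L^2(\Omega;\mathbb C^4)$ with the scalar product
\[
\big\langle[s,\vc V],[\hat s,\hat{\vc V}]\big\rangle_\ep=\intO{\tre\big(b_\ep s\overline{\hat s}+\vc V\cdot\overline{\hat{\vc V}}\big)}
\]
and the corresponding norm $\|\cdot\|_\ep$. These products converge to $\langle\cdot,\cdot\rangle_0$ uniformly on bounded sets, a fact used below without comment. Linearizing \eqref{i1}, \eqref{i2} about $[\tre,0]$ leads to the \emph{wave operator}
\begin{equation}\label{p3}
\mathcal B_\ep[s,\vc V]=\Big[\frac{\Div(\tre\vc V)}{\tre b_\ep},\ \omega\,\vc f\times\vc V+\Grad s\Big],\qquad V_3|_{\partial\Omega}=0,\qquad\omega=\ep^{m-1}.
\end{equation}
It is skew-adjoint with respect to $\langle\cdot,\cdot\rangle_\ep$, so the group $\mathcal U_\ep(t)=\exp(-t\ep^{-m}\mathcal B_\ep)$ is unitary.

\subsection{Finite energy weak solutions}

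As in \cite{FN}, a \emph{finite energy weak solution} is a pair $[\vr,\vu]$ with the following properties.
\begin{itemize}
\item {\bf Regularity.} $\vr\ge0$, $\vr-\tre\in L^\infty(0,T;(L^2+L^\gamma)(\Omega))$, $\vu\in L^2(0,T;W^{1,2}(\Omega;\R^3))$, and $u_3|_{\partial\Omega}=0$.
\item {\bf Equations.} The problem \eqref{i1}--\eqref{i4}, \eqref{i6} is satisfied weakly, with test functions in $C_c^\infty([0,T)\times\overline\Omega)$. Those for \eqref{i2} are tangent to $\partial\Omega$.
\item {\bf Energy.} For a.a.\ $\tau\in(0,T)$,
\begin{multline}\label{p4}
\intO{\Big[\frac12\vr|\vu|^2+\frac{H(\vr|\tre)}{\ep^{2m}}\Big](\tau)}+\ep^\alpha\int_0^\tau\!\!\intO{\mathbb S(\Grad\vu):\Grad\vu}\dd t\\
\le\intO{\Big[\frac12\vr_{0,\ep}|\vu_{0,\ep}|^2+\frac{H(\vr_{0,\ep}|\tre)}{\ep^{2m}}\Big]}.
\end{multline}
\end{itemize}
For the existence theory see \cite{Li,FNP}.

\subsection{Target problem}

Let $m\ge1$, and put
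\[
\omega_0=\lim_{\ep\to0}\omega\in\{0,1\},\qquad\bar\vr=\int_0^1\trz\dd z,\qquad F=\frac{\omega_0^2}{\bar\vr}\int_0^1\trz b_0\dd z.
\]
Let $\mathcal V$ be the completion of $\{\nabla_h^\perp\phi:\phi\in C_c^\infty(\R^2)\}$ with respect to the scalar product
\[
(\nabla_h^\perp\psi,\nabla_h^\perp\phi)_F=\int_{\R^2}(\nabla_h\psi\cdot\nabla_h\phi+F\psi\phi)\dd x_h,
\]
with norm $\|\cdot\|_F$. For $F=0$ this is the space of solenoidal $L^2$ fields. For $F>0$ it is $\nabla_h^\perp W^{1,2}(\R^2)$. The map $\mathcal J:\nabla_h^\perp\psi\mapsto[\omega_0\psi,\nabla_h^\perp\psi]$, whose first component is zero if $\omega_0=0$, satisfies $\|\mathcal J\vv\|_0^2=\bar\vr\|\vv\|_F^2$.

The weak form of \eqref{i7} is
\begin{equation}\label{p5}
(\vv(\tau),\vw)_F=(\vv_0,\vw)_F+\int_0^\tau\!\!\int_{\R^2}(\vv\otimes\vv-\nu\nabla_h\vv):\nabla_h\vw\dd x_h\dd t,\qquad\vw\in\nabla_h^\perp C_c^\infty(\R^2).
\end{equation}
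For $\nu=0$, we call $\vv\in C_{\rm weak}([0,T];\mathcal V)$ a \emph{dissipative solution} if there is a weakly-(*) measurable family $\mathfrak R(t)$ of positive semidefinite matrix-valued measures on $\R^2$ such that \eqref{p5} holds with $\vv\otimes\vv+\mathfrak R$ in place of $\vv\otimes\vv$, and
\begin{equation}\label{p6}
\|\vv(t)\|_F^2+{\rm tr}\,\mathfrak R(t)(\R^2)\le\|\vv_0\|_F^2\qquad\text{for a.a. }t\in(0,T).
\end{equation}

\begin{Proposition}\label{P1}
There is a dense $G_\delta$ set $\mathcal G\subset\mathcal V$ with the following properties. It contains every $\vv_0$ whose potential vorticity $\zeta_0$ belongs to $L^2\cap L^\infty(\R^2)$. If $\vv_0\in\mathcal G$, there is at most one dissipative solution starting from $\vv_0$. Such a solution belongs to $C([0,T];\mathcal V)$, has constant norm, and satisfies \eqref{p5} with $\nu=0$.
\end{Proposition}

The proof, given in Section \ref{yud}, combines known ideas: weak--strong uniqueness \cite{BDS}, the logarithmic estimates of Yudovich \cite{Yu} and Chemin \cite{Che}, and a Baire argument. For generic well-posedness of the planar Euler system in $L^2$, see Galeati \cite{Ga}.

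\section{Main results}\label{m}

Throughout, \eqref{p1} and \eqref{p2} hold, and $[\vre,\vue]$ is any family of finite energy weak solutions whose data satisfy
\begin{equation}\label{m1}
\vr^{(1)}_{0,\ep}\to\vr^{(1)}_0\ \text{ and }\ \vu_{0,\ep}\to\vu_0\ \text{ in }L^2(\Omega),\qquad\ep^m\|\vr^{(1)}_{0,\ep}\|_{L^\infty(\Omega)}\to0.
\end{equation}
The letter $K$ stands for a compact subset of $\overline\Omega$. We set $X_0=[\vr_0^{(1)}/(\trz b_0),\vu_0]$. For $m\ge1$, we define $\vv_0\in\mathcal V$ by requiring $\mathcal J\vv_0$ to be the $\langle\cdot,\cdot\rangle_0$-orthogonal projection of $X_0$ onto $\mathcal J\mathcal V$. Equivalently, the potential vorticity of $\vv_0$ is
\[
\zeta_0=\frac1{\bar\vr}\int_0^1\big(\trz\,{\rm curl}_h\vu_{0,h}-\omega_0\vr_0^{(1)}\big)\dd z.
\]
For $m>1$, $\vv_0$ is the planar Helmholtz projection of $\bar\vr^{-1}\int_0^1\trz\vu_{0,h}\dd z$.

\begin{Theorem}\label{T1}
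Let $\alpha>0$, $m\ge1$, $n\le m$.

{\rm(i)} Every sequence $\ep\to0$ has a subsequence along which
\begin{equation}\label{m2}
\sqrt{\vre}\vue\to\sqrt{\trz}\,\vv\quad\text{weakly-(*) in }L^\infty(0,T;L^2(\Omega;\R^3)),
\end{equation}
where $\vv=\nabla_h^\perp\psi$ is a dissipative solution of \eqref{i7}, $\nu=0$, starting from $\vv_0$.

{\rm(ii)} Let $\vv_0\in\mathcal G$, as is the case whenever $\zeta_0\in L^2\cap L^\infty(\R^2)$. Then $\vv$ is uniquely determined and is an energy conserving weak solution. For the whole family, every $t_0>0$ and every $K$,
\begin{equation}\label{m3}
\esssup_{t\in(t_0,T)}\Big(\big\|\sqrt{\vre}\vue-\sqrt{\trz}\,\vv\big\|_{L^2(K)}+\Big\|\frac{\vre-\tre}{\ep^m}-\omega_0\trz b_0\psi\Big\|_{L^1(K)}\Big)\to0.
\end{equation}
Moreover, with $[s_\ep,\vc V_\ep](t)=\mathcal U_\ep(t)(X_0-\mathcal J\vv_0)$,
\begin{equation}\label{m4}
\esssup_{t\in(0,T)}\big\|\sqrt{\vre}\vue-\sqrt{\trz}\,(\vv+\vc V_\ep)\big\|_{L^2(\Omega)}\to0.
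\end{equation}
\end{Theorem}

\begin{Theorem}\label{T2}
Let $\alpha=0$, $m\ge1$, $n\le m$. Then $\vue\to\vv$ in $L^2((0,T)\times K)$ for every $K$, where $\vv\in L^\infty(0,T;\mathcal V)\cap L^2(0,T;W^{1,2}(\R^2))$ is the unique solution of \eqref{p5} in this class, with $\nu=\mu/\bar\vr$. Here it suffices that the $L^2$ convergence in \eqref{m1} be weak.
\end{Theorem}

\begin{Theorem}\label{T3}
Let $\alpha\ge0$, $0<m<1$, $n\le m$.

{\rm(i)} $\sqrt{\vre}\vue\to0$ weakly-(*) in $L^\infty(0,T;L^2(\Omega;\R^3))$.

{\rm(ii)} If $m\le2/3$ and the vertical component $u_{0,3}$ is not identically zero, then there is $K$ such that $\liminf_{\ep\to0}\|\sqrt{\vre}\vue\|_{L^1((0,T)\times K)}>0$.

{\rm(iii)} If $m>2/3$, and either $\alpha=0$ or $n\le2m-1$, then $\sqrt{\vre}\vue\to0$ in $L^2((0,T)\times K)$ for every $K$.
\end{Theorem}

The convergence result of \cite{FN} is contained in Theorem \ref{T1}(ii), since $\vu_0\in W^{3,2}$ gives $\zeta_0\in L^2\cap L^\infty$ when $m>1$. Theorem \ref{T3}(i) shows that the condition $m\ge1$ is optimal. For $\alpha=0$, the three theorems decide for all exponents in \eqref{i5} whether local strong convergence holds for general data.

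For $\alpha>0$ two questions about strong convergence are left open. The first concerns data with $\vv_0\notin\mathcal G$. Here we note that $L^\infty$ cannot be replaced by $L^q$, $q<\infty$, in Proposition \ref{P1} with $F=0$, by the examples of Mengual \cite{Me}. The second concerns the region $2/3<m<1$, $2m-1<n\le m$, where we prove only weak convergence.

\section{Uniform bounds}\label{e}

From now on $o(1)$ denotes a quantity that vanishes as $\ep\to0$, uniformly for a.a.\ times. By \eqref{p1}, for $r$ in a compact subset of $(0,\infty)$ and all $\vr\ge0$,
\begin{equation}\label{e1}
\min\{|\vr-r|,|\vr-r|^2\}+\sum_{j=2}^3|\sqrt\vr-\sqrt r|^j+|p(\vr)-p(r)-p'(r)(\vr-r)|\le cH(\vr|r).
\end{equation}
By \eqref{m1}, the right-hand side of \eqref{p4} tends to $\frac12\|X_0\|_0^2$. Since the boundary is flat and $u_3=0$ on it,
\[
\intO{\mathbb S(\Grad\vu):\Grad\vu}=\mu\|\Grad\vu\|_{L^2}^2+(\mu/3+\eta)\|\Div\vu\|_{L^2}^2.
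\]
Hence $\ep^{\alpha/2}\Grad\vue$ is bounded in $L^2((0,T)\times\Omega)$.

Let $\sigma_\ep=(\vre-\tre)/\ep^m$. Write $[\sigma_\ep]_{\rm ess}$ for its restriction to the set $\{|\vre-\tre|\le\ep^{m/2}\}$, and $[\sigma_\ep]_{\rm res}$ for the rest. From \eqref{p4} and \eqref{e1},
\begin{equation}\label{e2}
\|[\sigma_\ep]_{\rm res}\|_{L^1}\le c\ep^{m/2},\qquad\|\sqrt{\vre}-\sqrt{\tre}\|_{L^2}^2+\|\sqrt{\vre}-\sqrt{\tre}\|_{L^3}^3\le c\ep^{2m}.
\end{equation}
Our basic unknown is
\[
X_\ep=\Big[\frac{[\sigma_\ep]_{\rm ess}}{\tre b_\ep},\ \sqrt{\frac{\vre}{\tre}}\,\vue\Big].
\]
As $H''(\tre)=1/(\tre b_\ep)$, Taylor's formula and \eqref{p4} give a bound with the sharp constant:
\begin{equation}\label{e3}
\|X_\ep(t)\|_\ep^2\le\|X_0\|_0^2+o(1).
\end{equation}

If $\alpha=0$, then \eqref{e2} and the Sobolev inequality give $\|(\sqrt{\vre}-\sqrt{\tre})\vue\|_{L^2}\le c\ep^{2m/3}\|\vue\|_{W^{1,2}}$. Consequently,
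\begin{equation}\label{e4}
\vue\text{ is bounded in }L^2(0,T;W^{1,2}),\qquad(\sqrt{\vre}-\sqrt{\tre})\vue\to0\text{ in }L^2((0,T)\times\Omega).
\end{equation}

Next we rewrite the equations. By a \emph{test function} we mean a complex-valued $C^1$ function $W=[s,\vc V]$ with $V_3|_{\partial\Omega}=0$ which is bounded in $L^2\cap L^\infty(\Omega)$, together with its first derivatives, uniformly in time. Put
\[
I_\ep[W]=\intO{(\sigma_\ep s+\vre\vue\cdot\vc V)},\qquad\mathcal L_\ep W=\partial_tW+\ep^{-m}\mathcal B_\ep W.
\]
By \eqref{e2},
\begin{equation}\label{e5}
|I_\ep[W]-\langle W,X_\ep\rangle_\ep|\le c\ep^{m/2}\|W\|_{L^\infty}.
\end{equation}
Let $\Pi_\ep=\ep^{-2m}\big(p(\vre)-p(\tre)-p'(\tre)(\vre-\tre)\big)$. The static equation $\ep^{2(m-n)}\Grad G=H''(\tre)\Grad\tre$ yields the exact identity
\[
\frac{p(\vre)-p(\tre)}{\ep^{2m}}\Div\vc V+\frac{\vre-\tre}{\ep^{2n}}\Grad G\cdot\vc V=\frac{\sigma_\ep}{\ep^m}\frac{\Div(\tre\vc V)}{\tre b_\ep}+\Pi_\ep\Div\vc V.
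\]
Test \eqref{i1} by $\ep^{-m}s$ and \eqref{i2} by $\vc V$, and subtract the same relations for $[\tre,0]$. We obtain
\begin{equation}\label{e6}
\Big[I_\ep[W]\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}I_\ep[\mathcal L_\ep W]\dd t+\int_{t_1}^{t_2}\!\!\intO{\mathbb T_\ep:\Grad\vc V}\dd t,
\end{equation}
where $\mathbb T_\ep=\vre\vue\otimes\vue+\Pi_\ep\mathbb I-\ep^\alpha\mathbb S(\Grad\vue)$. The functions $\sigma_\ep$, $\vre\vue$, $\mathbb T_\ep$ lie in $L^1(0,T;L^1+L^2)$, so \eqref{e6} extends to all test functions by a cut-off in $x_h$ and smoothing. We use the continuous representative of $t\mapsto I_\ep[W](t)$, whose value at $t=0$ is given by the data. Finally, \eqref{p4} and \eqref{e1} imply
\begin{equation}\label{e7}
\Big|\int_{t_1}^{t_2}\!\!\intO{\mathbb T_\ep:\Grad\vc V}\dd t\Big|\le c\int_{t_1}^{t_2}\|\Grad\vc V\|_{L^\infty}\dd t+c\ep^{\alpha/2}\Big(\int_{t_1}^{t_2}\|\Grad\vc V\|_{L^2}^2\dd t\Big)^{1/2}.
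\end{equation}
The exponent $n$ now enters only through $\mathcal B_\ep$ and the uniformly bounded weights.

\section{Normal modes and decay estimates}\label{d}

\subsection{Spectral analysis}\label{spec}

In this subsection $\tilde\vr$, $b$ and $\omega\ge0$ are fixed. Take the Fourier transform in $x_h$, with variable $\xi$, and put $k=|\xi|>0$. Write the horizontal velocity as $V_\parallel\xi/k+V_\perp\xi^\perp/k$, where $\xi^\perp=[-\xi_2,\xi_1]$. The wave operator then acts on $E=[s,V_\parallel,V_\perp,V_3]\in L^2(0,1;\mathbb C^4)$ by
\[
\mathcal B(k)E=\Big[\frac{\ii k\tilde\vr V_\parallel+(\tilde\vr V_3)'}{\tilde\vr b},\ \ii ks-\omega V_\perp,\ \omega V_\parallel,\ s'\Big],\qquad s\in W^{1,2},\ V_3\in W^{1,2}_0,
\]
where the prime denotes $\partial_z$. This operator is skew-adjoint for the weighted scalar product. We look for solutions of $\mathcal B(k)E=-\ii\lambda E$.

If $\omega>0$, the kernel is spanned by $[\omega,0,\ii k,0]$. The values $\lambda=\pm\omega$ are then not eigenvalues: the second and third equations force $s=0$, and the other two then give $E=0$. If $\omega=0$, the kernel is
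\begin{equation}\label{d1}
\{E:\ s=0,\ \ii k\tilde\vr V_\parallel+(\tilde\vr V_3)'=0,\ V_3\in W_0^{1,2}\}.
\end{equation}
For $\lambda\ne0,\pm\omega$ and $\Lambda=\lambda^2$, elimination of the velocity gives
\begin{gather}
E=\Big[s,\ -\frac{\lambda ks}{\Lambda-\omega^2},\ -\frac{\ii\omega ks}{\Lambda-\omega^2},\ \frac{\ii s'}\lambda\Big],\label{d2}\\
\frac1{\tilde\vr}(\tilde\vr s')'+\Lambda bs=\frac{\Lambda k^2}{\Lambda-\omega^2}s,\qquad s'(0)=s'(1)=0.\label{d3}
\end{gather}

We use the standard facts on regular Sturm--Liouville problems, see \cite{Ze}. The Neumann operator on the left of \eqref{d3} has simple eigenvalues $\kappa_0(\Lambda)>\kappa_1(\Lambda)>\cdots$. Its real eigenfunctions $\phi_j(\Lambda)$, with the sign fixed by positivity at $z=0$, form an orthonormal basis of $L^2(\tilde\vr\dd z)$. Both $\kappa_j$ and $\phi_j\in C^2[0,1]$ depend continuously on $\tilde\vr\in C^1[0,1]$ and on the potential $\Lambda b\in C[0,1]$. Moreover,
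\begin{equation}\label{d4}
\partial_\Lambda\kappa_j=\int_0^1\tilde\vr b\,\phi_j^2\dd z\in[\min b,\max b],\qquad\kappa_0(0)=0.
\end{equation}
Thus $\kappa_j$ has a unique zero $\beta_j$, and $0=\beta_0<\beta_1<\cdots$. The functions $\varphi_j=\phi_j(\beta_j)$ are all the Neumann eigenfunctions of $-(\tilde\vr\varphi')'=\beta\tilde\vr b\varphi$. They are orthogonal in $L^2(\tilde\vr b\dd z)$ and their span is dense in $W^{1,2}(0,1)$. In particular, the derivatives $\varphi_j'$, $j\ge1$, span a dense subspace of $L^2(0,1)$.

Problem \eqref{d3} has a nontrivial solution exactly when, for some $j$, the \emph{dispersion relation}
\begin{equation}\label{d5}
k^2=\Phi_j(\Lambda):=\Big(1-\frac{\omega^2}\Lambda\Big)\kappa_j(\Lambda)
\end{equation}
holds, and then $s=\phi_j(\Lambda)$. We have
\begin{equation}\label{d6}
\partial_\Lambda\Phi_j=\frac{\omega^2}{\Lambda^2}\kappa_j+\Big(1-\frac{\omega^2}\Lambda\Big)\partial_\Lambda\kappa_j.
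\end{equation}
Where $\Phi_j>0$, the two factors in \eqref{d5} have the same sign, so there is no cancellation in \eqref{d6}. There are therefore two kinds of roots.
\begin{itemize}
\item {\bf Upper branches}, $j\ge0$. On $\Lambda>\max\{\omega^2,\beta_j\}$ we have $\partial_\Lambda\Phi_j>0$, and $\Phi_j$ increases from $0$ to $\infty$.
\item {\bf Lower branches}, $j\ge1$, $\omega>0$. On $0<\Lambda<\min\{\omega^2,\beta_j\}$ we have $\partial_\Lambda\Phi_j<0$, and $\Phi_j$ decreases from $\infty$ to $0$.
\end{itemize}
Each branch contains exactly one root for each $k>0$. It gives two eigenvalues $\lambda=\pm\sqrt\Lambda$, of class $C^1$ in $k$, with
\begin{equation}\label{d7}
\partial_k\lambda=\frac k{\lambda\,\partial_\Lambda\Phi_j(\Lambda)}\ne0.
\end{equation}

These eigenvectors span the orthogonal complement of the kernel. Indeed, for real $\lambda\ne0,\pm\omega$, the same elimination reduces the equation $(\mathcal B(k)+\ii\lambda)E=g$ to an inhomogeneous weak form of \eqref{d3}. By the Fredholm alternative, $-\ii\lambda$ is either an eigenvalue or a point of the resolvent set. The spectrum is thus countable, and so the spectral measure is purely atomic.

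\subsection{The modes in the limit $\ep\to0$}

We now take $\tilde\vr=\tre$, $b=b_\ep$, $\omega=\ep^{m-1}$, and denote the resulting operator by $\mathcal B_\ep(k)$. A \emph{mode} is a branch together with a choice of the sign of $\lambda$. We shall mostly work under the condition
\begin{equation}\label{H}
m\ge1,\qquad\text{or}\qquad\tfrac23<m<1\ \text{ and }\ n\le2m-1.
\end{equation}

\begin{Lemma}\label{L1}
Assume \eqref{H}. For each mode, the eigenvalue $\lambda_\ep(k)$ and a suitably normalized eigenvector $E_\ep(k)$, continuous in $k$ with values in $C^1[0,1]$, have the following properties.

{\rm(a)} $E_\ep(k)\to E_0(k)$ in $C^1[0,1]$, locally uniformly in $k>0$.

{\rm(b)} There are $g_\ep>0$ with $\ep^m/g_\ep\to0$ such that $g_\ep^{-1}\partial_k\lambda_\ep$ converges, locally uniformly in $k>0$, to a continuous function without zeros.

\noindent Furthermore:

{\rm(c)} For each $k>0$, the orthogonal complement of all the vectors $E_0(k)$ is the line spanned by $E_*$, where $E_*=[\omega_0,0,\ii k,0]$ if $m\ge1$, and $E_*=[1,0,0,0]$ if $m<1$.

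\noindent If $2/3<m<1$ and $n\le m$ is arbitrary, then {\rm(a)} and {\rm(b)} still hold for the lower modes. The closed span of their limits is $\{[s,0,0,V_3]:\int_0^1\trz b_0s\dd z=0\}$.
\end{Lemma}

\begin{proof}
All limits below are locally uniform in $k>0$.

\medskip\noindent{\bf Case $m\ge1$.} The functions $\Phi_j$ converge in $C^1_{\rm loc}(0,\infty)$ to those associated with $\trz$, $b_0$, $\omega_0$. The upper root of the limit equation is nondegenerate, so the upper roots converge to it. Then \eqref{d2} and \eqref{d7} give (a) and (b), with $g_\ep=1$.

On a lower branch put $\Lambda=\omega^2\theta$ and $\lambda=\omega l$, where $l=\pm\sqrt\theta$. The dispersion relation becomes
\[
k^2=(1-1/\theta)\,\kappa_j(\omega^2\theta),\qquad0<\theta<1.
\]
The right-hand side converges in $C^1_{\rm loc}(0,1)$. The limit equation has a root $\theta\in(0,1)$ at which the derivative is negative. This remains true for $\omega_0=0$, because $\kappa_j(0)<0$. Hence $\theta$ converges, and $\partial_kl$ converges to a function without zeros. This is (b) with $g_\ep=\omega$, for which $\ep^m/g_\ep=\ep$. Multiplying \eqref{d2} by $\omega$, we obtain (a) with
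\begin{equation}\label{d8}
E_0=\Big[\omega_0\phi_j,\ \frac{lk\phi_j}{1-l^2},\ \frac{\ii k\phi_j}{1-l^2},\ \frac{\ii\phi_j'}l\Big],\qquad\phi_j=\phi_j(\omega_0^2\theta).
\end{equation}

We turn to (c). Each $E_\ep$ is orthogonal to the kernel of $\mathcal B_\ep(k)$, so each $E_0$ is orthogonal to $E_*$. If $m=1$, the $E_0$ are all the eigenvectors of the limit operator with $\lambda\ne0$, and (c) follows from Section \ref{spec}.

Let $m>1$, and let $E$ be orthogonal to all $E_0$. Orthogonality to the upper modes places $E$ in the space \eqref{d1}. An integration by parts then shows that the scalar product of $E$ with \eqref{d8} equals
\[
\frac k{1-l^2}\int_0^1\trz\Big(\frac{V_\parallel}l-\ii V_\perp\Big)\phi_j(0)\dd z.
\]
This vanishes for both signs of $l$ and all $j\ge1$. Since $\phi_0(0)$ is constant, $V_\parallel$ and $V_\perp$ are constant. Integrating the constraint in \eqref{d1} over $(0,1)$ gives $V_\parallel=0$, and then $V_3=0$. Thus $E$ is a multiple of $E_*$.

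\medskip\noindent{\bf Case $2/3<m<1$.} Now $\omega\to\infty$. On a lower branch, $\Lambda<\beta_j$ is bounded and $\kappa_j(\Lambda)=-\Lambda k^2/(\omega^2-\Lambda)\to0$. By \eqref{d4} and \eqref{d6},
\[
\Lambda\to\beta_j,\qquad\omega^{-2}\partial_\Lambda\Phi_j\to-\frac{\partial_\Lambda\kappa_j(\beta_j)}{\beta_j}<0,\qquad E_\ep\to\Big[\varphi_j,0,0,\pm\frac{\ii\varphi_j'}{\sqrt{\beta_j}}\Big],
\]
where the limits refer to $\trz$, $b_0$. This gives (a), and (b) with $g_\ep=\omega^{-2}$. Note that $\ep^m/g_\ep=\ep^{3m-2}\to0$. The last assertion of the lemma follows from the properties of the $\varphi_j$.

For the upper branches we use $n\le2m-1<m$, so that $\trz=b_0=1$. Since $\Lambda>\omega^2\to\infty$, \eqref{d4} gives $\kappa_j(\Lambda)/\Lambda\to1$. Hence
\[
\Lambda-\omega^2\to k^2,\qquad\partial_\Lambda\Phi_j\to1,\qquad\omega\,\partial_k\lambda_\ep\to\pm k,
\]
which is (b) with $g_\ep=\omega^{-1}$. Next, $\phi_j(\Lambda)$ is also the $j$-th eigenfunction for the potential $\Lambda(b_\ep-1)$. The number $\omega^2\ep^{2(m-n)}=\ep^{2(2m-1-n)}$ has a finite limit. By \eqref{p2}, this potential therefore converges uniformly to an affine function of $z$ that does not depend on $j$ or $k$. Consequently $\phi_j(\Lambda)\to\chi_j$ in $C^2[0,1]$, where $\{\chi_j\}_{j\ge0}$ is an orthonormal basis of $L^2(0,1)$. Multiplying \eqref{d2} by $(\Lambda-\omega^2)/(k\omega)$ gives (a) with $E_0=[0,\mp\chi_j,-\ii\chi_j,0]$. These vectors span all horizontal velocities, and (c) follows.
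\end{proof}

\subsection{Frequency cut-off and decay estimates}

Let $E_\ep(\xi,z)$ denote an eigenvector written in Cartesian components. For $h\in C_c^\infty(\R^2\setminus\{0\})$ we form the \emph{wave packet}
\begin{equation}\label{d9}
W_\ep(t,x)=\int_{\R^2}\exp\big(\ii\xi\cdot x_h+\ii t\ep^{-m}\lambda_\ep(|\xi|)\big)h(\xi)E_\ep(\xi,z)\dd\xi.
\end{equation}
It is a test function with $\mathcal L_\ep W_\ep=0$, and $W_\ep(t)=\mathcal U_\ep(t)W_\ep(0)$.

\begin{Lemma}\label{L2}
Consider a mode satisfying {\rm(a)} and {\rm(b)}, and put $\delta_\ep=(\ep^m/g_\ep)^{1/2}\to0$. Then $W_\ep(t)$ is bounded in $W^{1,2}\cap W^{1,\infty}(\Omega)$ uniformly in $t$ and $\ep$, $W_\ep(0)$ converges in $L^2(\Omega)$ to a limit $W_0$, and
\begin{equation}\label{d10}
\sup_{|t|\ge\delta_\ep}\|W_\ep(t)\|_{W^{1,\infty}(\Omega)}\to0.
\end{equation}
\end{Lemma}

\begin{proof}
Each component of $W_\ep$ and $\Grad W_\ep$ is an integral of the form \eqref{d9}. Its amplitude is continuous, supported in a fixed annulus, and uniformly convergent by (a). With Plancherel's theorem this gives the first two claims. For \eqref{d10} we may replace the amplitude, at the cost of an arbitrarily small error, by a fixed smooth function $a(\xi,z)$ supported in an annulus. We use polar coordinates $(k,\vartheta)$ for $\xi$.

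If $|x_h|\ge R$, the integral in $\vartheta$ is $O(R^{-1/2})$ by stationary phase \cite[Chapter VIII]{St}. This bound is uniform in $t$ and $\ep$, because $\lambda_\ep$ does not depend on $\vartheta$.

If $|x_h|\le R$, integration in $\vartheta$ leaves
\[
\int_0^\infty\exp(\ii t\ep^{-m}\lambda_\ep(k))\,q(k)\dd k,
\]
where $q$ has a fixed compact support and $\|q\|_{C^1}\le c(R)$. Given $\delta>0$, (b) provides a smooth function $\Gamma$ such that $|1-\Gamma g_\ep^{-1}\partial_k\lambda_\ep|\le\delta$ on this support for small $\ep$. Insert the factor $\Gamma g_\ep^{-1}\partial_k\lambda_\ep$ and integrate by parts. For $|t|\ge\delta_\ep$ the integral is then bounded by
\[
c(R)\delta+c(R,\delta)\frac{\ep^m}{g_\ep|t|}\le c(R)\delta+c(R,\delta)\delta_\ep.
\]
Let $\ep\to0$, then $\delta\to0$, and finally $R\to\infty$.
\end{proof}

Assume \eqref{H}. Let $\mathcal N=\mathcal J\mathcal V$ if $m\ge1$, and $\mathcal N=\{[q(x_h),0]:q\in L^2(\R^2)\}$ if $m<1$, complexified where necessary. This is the space of $L^2$ functions whose Fourier transform is a multiple of $E_*$ for a.a.\ $\xi$. By Lemma \ref{L1}(c),
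\begin{equation}\label{d11}
\text{the limits $W_0$ of the wave packets span a dense subspace of }\mathcal N^\perp.
\end{equation}
Since $\mathcal U_\ep$ is unitary, \eqref{d10} and \eqref{d11} imply
\begin{equation}\label{d12}
\sup_{t\ge t_0}\|\mathcal U_\ep(t)Z\|_{L^2(K)}\to0\qquad\text{for all }Z\in\mathcal N^\perp,\ t_0>0,\ K.
\end{equation}

\section{Convergence}\label{c}

We assume \eqref{H}, and denote by $P$ the $\langle\cdot,\cdot\rangle_0$-orthogonal projection onto $\mathcal N$.

\subsection{The non-oscillatory component}

For $\phi\in C_c^\infty(\R^2)$ and $\vw=\nabla_h^\perp\phi$, put $Y_\ep=\min\{1,\omega^{-1}\}[\omega\phi,\vw]$. Then $\mathcal B_\ep Y_\ep=0$, and the limits $Y$ of such functions are dense in $\mathcal N$. Since $\Div\vw=0$, \eqref{e6} reads
\begin{equation}\label{c1}
\Big[I_\ep[Y_\ep]\Big]_0^\tau=\min\{1,\omega^{-1}\}\int_0^\tau\!\!\intO{\big(\vre\vue\otimes\vue-\ep^\alpha\mathbb S(\Grad\vue)\big):\Grad\vw}\dd t.
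\end{equation}
By \eqref{e7}, the functions $I_\ep[Y_\ep]$ are equicontinuous in time. Their initial values tend to $\langle Y,X_0\rangle_0$. The Arzel\`a--Ascoli theorem, \eqref{e3} and \eqref{e5} give a subsequence and a function $X\in C_{\rm weak}([0,T];\mathcal N)$, with $X(0)=PX_0$, such that
\begin{equation}\label{c2}
\langle Y,X_\ep(t)-X(t)\rangle_0=o(1)\qquad\text{for every }Y\in\mathcal N.
\end{equation}
If $m\ge1$, we write $X=\mathcal J\vv$. If $m<1$, the right-hand side of \eqref{c1} tends to zero, so $X\equiv PX_0$.

\subsection{Decay of the oscillatory component}

The next lemma is a time averaging argument of RAGE type, cf.\ \cite{FGN}. It holds for all exponents in \eqref{i5}.

\begin{Lemma}\label{L3}
Let $\ell=\ell_\ep\to0$. Let $W_\ep$ be test functions on $[-\ell,0]\times\overline\Omega$, uniformly bounded in $L^2\cap L^\infty(\Omega)$, such that $W_\ep(0)\to W_0$ in $L^2(\Omega)$. Suppose that
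\begin{gather}
\sup_t\Big(\ell^{1/2}\|\Grad W_\ep\|_{L^2\cap L^\infty}+\ell\,\|\mathcal L_\ep W_\ep\|_{L^2\cap L^\infty}\Big)\to0,\label{c3}\\
\frac1{\ell^2}\int_{-\ell}^0\int_{-\ell}^0|\langle W_\ep(t),W_\ep(t')\rangle_\ep|\dd t\dd t'\to0.\label{c4}
\end{gather}
Then $\langle W_0,X_\ep\rangle_0\to0$ in $L^2(0,T)$.
\end{Lemma}

\begin{proof}
Let $t_1<t<t_1+\ell$, and apply \eqref{e6} on $[t_1,t]$ to $W_\ep(\cdot-t)$. By \eqref{e5}, \eqref{e7} and \eqref{c3},
\[
\langle W_0,X_\ep(t)\rangle_0=\langle W_\ep(t_1-t),X_\ep(t_1)\rangle_\ep+o(1)\qquad\text{for a.a. }t_1,t.
\]
Choose a measurable $e(t)$ with $|e|=1$ such that $e(t)\langle W_\ep(t_1-t),X_\ep(t_1)\rangle_\ep\ge0$. Then
\[
\frac1\ell\int_{t_1}^{t_1+\ell}|\langle W_0,X_\ep(t)\rangle_0|\dd t\le\|X_\ep(t_1)\|_\ep\Big\|\frac1\ell\int_{t_1}^{t_1+\ell}e(t)W_\ep(t_1-t)\dd t\Big\|_\ep+o(1).
\]
The square of the last norm is at most the quantity in \eqref{c4}. Integration over $t_1\in(0,T-\ell)$ gives convergence in $L^1(0,T)$. As the functions are uniformly bounded, they also converge in $L^2(0,T)$.
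\end{proof}

The lemma applies to every wave packet of Lemma \ref{L2}, with $\ell=\sqrt{\delta_\ep}$. Condition \eqref{c3} is clear. For \eqref{c4}, note that
\[
\langle W_\ep(t),W_\ep(t')\rangle_\ep=\langle W_\ep(t-t'),W_0\rangle_\ep+o(1).
\]
This tends to zero uniformly for $|t-t'|\ge\delta_\ep$, by \eqref{d10} and the $L^2$ bound. Combining this with \eqref{d11} and \eqref{c2}, we conclude that
\begin{equation}\label{c5}
\langle Z,X_\ep-X\rangle_0\to0\ \text{ in }L^2(0,T)\qquad\text{for every }Z\in L^2(\Omega;\mathbb C^4).
\end{equation}
In particular, \eqref{m2} holds when $m\ge1$.

\subsection{The viscous limit}\label{visc}

Let $\alpha=0$ and $m\ge1$. The embedding of $W^{1,2}(\Omega)$ into $L^2(K)$ is compact. Hence for every $\delta>0$ there are finitely many $\vc g_i\in L^2(\Omega)$ such that
\begin{equation}\label{c6}
\|\vc U\|_{L^2(K)}\le\delta\|\vc U\|_{W^{1,2}(\Omega)}+\sum_i\Big|\intO{\vc U\cdot\vc g_i}\Big|\qquad\text{for all }\vc U\in W^{1,2}(\Omega;\R^3).
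\end{equation}
By \eqref{e4} and \eqref{c5}, $\vue\to\vv$ weakly in $L^2(0,T;W^{1,2})$. Taking $\vc U=\vue-\vv$ in \eqref{c6}, we see that the convergence is strong in $L^2((0,T)\times K)$. So is that of $\sqrt{\vre}\vue$ to $\sqrt{\trz}\vv$. Passing to the limit in \eqref{c1} gives \eqref{p5} with $\nu=\mu/\bar\vr$.

Uniqueness is proved as for the planar Navier--Stokes system. By Ladyzhenskaya's inequality, the difference $\vc y$ of two solutions satisfies
\[
\frac12\frac{\rm d}{{\rm d}t}\|\vc y\|_F^2+\nu\|\nabla_h\vc y\|_{L^2}^2\le c\|\nabla_h\vv\|_{L^2}\|\vc y\|_{L^2}\|\nabla_h\vc y\|_{L^2},
\]
and Gronwall's lemma applies. Thus the whole family converges. So far we have used only the boundedness of the initial energy and the weak convergence of the data. Theorem \ref{T2} is proved.

\subsection{The inviscid limit}\label{inv}

Let $\alpha>0$. Use a wave packet in \eqref{e6} on $[0,t]$. By \eqref{e7} and Lemma \ref{L2}, the right-hand side is $o(1)$. In view of \eqref{e5}, \eqref{d11} and the unitarity of $\mathcal U_\ep$,
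\[
\langle\mathcal U_\ep(t)Z,X_\ep(t)\rangle_\ep=\langle Z,X_0\rangle_0+o(1)\qquad\text{for every }Z\in\mathcal N^\perp.
\]
Take $Z=Z_0:=X_0-PX_0$, and set $R_\ep(t)=X_\ep(t)-\mathcal U_\ep(t)Z_0$. Expanding the square and using \eqref{e3}, we obtain the key inequality
\begin{equation}\label{c7}
\|R_\ep(t)\|_\ep^2\le\|X_0\|_0^2-2\|Z_0\|_0^2+\|Z_0\|_0^2+o(1)=\|PX_0\|_0^2+o(1).
\end{equation}
In other words, the waves keep their initial energy, and none of it is available to the rest of the flow.

Since $\mathcal U_\ep(t)Y_\ep=Y_\ep$, we have $\langle Y,\mathcal U_\ep(t)Z_0\rangle_\ep=o(1)$ for every $Y\in\mathcal N$. Thus \eqref{c2} also holds with $R_\ep$ in place of $X_\ep$. For $D_\ep=R_\ep-X$, inequality \eqref{c7} gives
\begin{equation}\label{c8}
\|D_\ep(t)\|_\ep^2\le\|PX_0\|_0^2-\|X(t)\|_0^2-2\langle X(t),R_\ep(t)-X(t)\rangle_0+o(1).
\end{equation}
The scalar product on the right tends to zero for a.a.\ $t$. It does so uniformly if $X\in C([0,T];\mathcal N)$, because the range of $X$ is then compact. Hence
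\begin{equation}\label{c9}
\esssup_{t\in(0,T)}\|D_\ep(t)\|_{L^2(\Omega)}\to0\quad\text{if $X\in C([0,T];\mathcal N)$ and $\|X(t)\|_0$ is constant.}
\end{equation}

Now let $m\ge1$, and let $\vc d_\ep$ be the horizontal velocity component of $D_\ep$. Along a further subsequence,
\[
\frac1{\bar\vr}\int_0^1\tre\,\vc d_\ep\otimes\vc d_\ep\dd z\to\mathfrak R\quad\text{weakly-(*) in }L^\infty(0,T;\mathcal M(\R^2)).
\]
The limit is positive semidefinite, and \eqref{c8} yields \eqref{p6}. We have $X_\ep=X+D_\ep+\mathcal U_\ep Z_0$. The last term tends to zero in $L^2((0,T)\times K)$ by \eqref{d12}, and $D_\ep$ tends to zero weakly by \eqref{c5}. Therefore
\[
\int_0^1\vre\vu_{\ep,h}\otimes\vu_{\ep,h}\dd z\to\bar\vr\,(\vv\otimes\vv+\mathfrak R)\quad\text{in the sense of measures.}
\]
Passing to the limit in \eqref{c1}, we find that $\vv$ is a dissipative solution. This proves Theorem \ref{T1}(i).

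If $\vv_0\in\mathcal G$, Proposition \ref{P1} shows that $\vv$ does not depend on the subsequence and that \eqref{c9} applies. This gives \eqref{m4}. Together with \eqref{d12} and \eqref{e2}, it also gives \eqref{m3}. To complete the proof of Theorem \ref{T1}, it remains to prove Proposition \ref{P1}.

\subsection{Stability in the target problem}\label{yud}

Let $\vw_0\in\mathcal V$ have potential vorticity in $L^2\cap L^\infty$. Then \eqref{p5}, with $\nu=0$, has a solution $\vw\in L^\infty(0,T;\mathcal V)$ starting from $\vw_0$ whose potential vorticity $\zeta$ lies in $L^\infty(0,T;L^2\cap L^\infty)$. To see this, recall that data belonging to all Sobolev spaces generate global smooth solutions, by \cite{KL} for $F=0$ and \cite{Ol} for $F>0$. These conserve $\|\vw\|_F$ and all norms $\|\zeta\|_{L^q}$. One mollifies $\vw_0$ and passes to the limit by the Aubin--Lions lemma. We call $\vw$ a \emph{Yudovich solution}.

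Let $\psi$ be its stream function. Since $\|F\psi\|_{L^q}\le\|\zeta\|_{L^q}$, the Calder\'on--Zygmund inequality gives
\[
\|\nabla_h\vw\|_{L^q}\le cq,\qquad2\le q<\infty.
\]
In particular $\vw$ is bounded, and $(\partial_t\vw,\vc y)_F=-\int(\vw\cdot\nabla_h\vw)\cdot\vc y\dd x_h$ for all $\vc y\in\mathcal V$. Hence $\vw$ is Lipschitz in time with values in $\mathcal V$, and has constant norm.

Let the subscript $\delta\in(0,e^{-2})$ denote convolution in $x_h$ with a standard even mollifier $\chi_\delta$. Choosing $q=|\log\delta|$ above, we get
\[
\|\nabla_h\vw_\delta\|_{L^\infty}\le c|\log\delta|,\qquad\|\vw-\vw_\delta\|_F\le c\delta.
\]
The commutator
\[
\vc e_\delta:=(\vw\cdot\nabla_h\vw)_\delta-\vw_\delta\cdot\nabla_h\vw_\delta=\int\chi_\delta(y)\big(\vw(\cdot-y)-\vw_\delta\big)\cdot\nabla_h\vw(\cdot-y)\dd y
\]
satisfies $\|\vc e_\delta\|_{L^2}\le c\delta\|\nabla_h\vw\|_{L^4}^2\le c\delta$.

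Let $\vv$ be any dissipative solution with $\|\vv_0-\vw_0\|_F\le1$. Put
\[
d(t)=\tfrac12\|\vv_0\|_F^2-(\vv(t),\vw(t))_F+\tfrac12\|\vw(t)\|_F^2,
\]
and define $d_\delta$ in the same way with $\vw_\delta$ in place of $\vw$. Then $d(0)=\frac12\|\vv_0-\vw_0\|_F^2$ and $|d-d_\delta|\le c\delta$. By \eqref{p6}, with $\vc y=\vv-\vw_\delta$,
\[
2d\ge\|\vv-\vw\|_F^2,\qquad2d_\delta\ge\|\vc y\|_F^2+{\rm tr}\,\mathfrak R(\R^2).
\]
The field $\vw_\delta$ is Lipschitz in time with values in $\mathcal V\cap W^{3,2}$, so by density it can be used to test the equation for $\vv$. We obtain, for a.a.\ $t$,
\begin{align*}
d_\delta'&=-(\vc y,\partial_t\vw_\delta)_F-\int\nabla_h\vw_\delta:(\vv\otimes\vv\dd x_h+{\rm d}\mathfrak R)\\
&=\int\vc e_\delta\cdot\vc y\dd x_h-\int\nabla_h\vw_\delta:(\vc y\otimes\vc y\dd x_h+{\rm d}\mathfrak R)\le C|\log\delta|\,d_\delta+c\delta^2.
\end{align*}
The constants depend only on $\vw_0$, $F$ and $T$. By Gronwall's lemma, $d(t_1)\le\delta$ implies $d(t)\le c\sqrt\delta$ for $t_1\le t\le t_1+1/(2C)$.

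Finitely many such steps cover $[0,T]$. Hence for each $j\ge1$ there is an open ball $B_j(\vw_0)\subset\mathcal V$, centered at $\vw_0$, such that every dissipative solution starting in it satisfies $\sup_t\|\vv-\vw\|_F\le1/j$. Set
\[
\mathcal G=\bigcap_{j\ge1}\bigcup_{\vw_0}B_j(\vw_0).
\]
This $G_\delta$ set contains all the data $\vw_0$ considered above, and these are dense in $\mathcal V$. If $\vv_0\in\mathcal G$, one and the same sequence of Yudovich solutions converges uniformly to every dissipative solution $\vv$ starting from $\vv_0$. So $\vv$ is unique, strongly continuous, and of constant norm. By \eqref{p6}, $\mathfrak R=0$. Proposition \ref{P1} is proved.

\section{Mach number larger than the Rossby number}\label{s}

We prove Theorem \ref{T3}. In this section $\omega\to\infty$.

\subsection{The weak limit}

Let $\sqrt{\trz}\,\vc U$ be a weak-(*) limit point of $\sqrt{\vre}\vue$. Use in \eqref{e6} a smooth function $W=[0,\vc V]$ with $V_3=0$, compactly supported in $(0,T)\times\overline\Omega$, and multiply by $\ep=\ep^m/\omega$. In the limit only the Coriolis term remains, so $\vc U_h=0$. Next take $W=[s,0]$ and multiply by $\ep^m$. This gives $\int_0^T\int_\Omega\trz U_3\,\partial_zs\dd x\dd t=0$ for all $s\in C_c^\infty((0,T)\times\overline\Omega)$. Hence $U_3=0$, which proves (i).

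\subsection{Persistence of oscillations}

Let $m\le2/3$ and $u_{0,3}\not\equiv0$. Since the $\varphi_j'$ are complete, there are $j\ge1$ and a real $h\in C_c^\infty(\R^2)$ such that
\begin{equation}\label{s1}
\intO{\trz u_{0,3}\,h\,\varphi_j'}\ne0,
\end{equation}
where $\varphi_j$ corresponds to $\trz$, $b_0$. Let $\varphi$ and $\lambda^2$ be the eigenfunction $\varphi_j$ and the eigenvalue $\beta_j$ for $\tre$, $b_\ep$, with $\lambda>0$. Define
\[
Y=\Big[h\varphi,\ \frac{\omega\nabla_h^\perp h-\ii\lambda\nabla_hh}{\omega^2-\lambda^2}\,\varphi,\ \frac{\ii h\varphi'}\lambda\Big].
\]
A direct computation gives
\[
(\mathcal B_\ep+\ii\lambda)Y=\Big[-\frac{\ii\lambda\varphi\,\Delta_hh}{b_\ep(\omega^2-\lambda^2)},\ 0\Big].
\]
Thus $W=\exp(\ii\lambda t\ep^{-m})Y$ satisfies $\mathcal L_\ep W=O(\ep^{-m}\omega^{-2})=O(\ep^{2-3m})=O(1)$. By \eqref{e6} and \eqref{e7}, the function $a_\ep(t)=I_\ep[Y](t)$ obeys
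\[
|a_\ep(t)-\exp(-\ii\lambda t\ep^{-m})a_\ep(0)|\le c\sqrt t.
\]
By \eqref{s1}, ${\rm Im}\,a_\ep(0)$ has a nonzero limit, so $|a_\ep(0)|\ge a_*>0$ for small $\ep$. For a small fixed $t_0>0$ it follows that
\[
\liminf_{\ep\to0}\int_0^{t_0}|{\rm Im}\,a_\ep|\dd t\ge t_0\Big(\frac2\pi a_*-c\sqrt{t_0}\Big)>0.
\]
The first component of $Y$ is real. Hence, by \eqref{e2}, $|{\rm Im}\,a_\ep|\le c\|\sqrt{\vre}\vue\|_{L^1(K)}+c\ep^m$ with $K={\rm supp}\,h\times[0,1]$. This proves (ii).

\subsection{Strong convergence}

Let $m>2/3$. Suppose first that $\alpha>0$ and $n\le2m-1$. Then \eqref{H} holds, and $X\equiv PX_0$ has zero velocity component. The conclusion follows from \eqref{c9} and \eqref{d12}.

Now let $\alpha=0$, with arbitrary $n\le m$. By \eqref{e4} and \eqref{c6}, it is enough to show that
\begin{equation}\label{s2}
\langle[0,\vc V],X_\ep\rangle_0\to0\ \text{ in }L^2(0,T)\qquad\text{for every }\vc V\in L^2(\Omega;\mathbb C^3).
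\end{equation}
For vertical $\vc V$, this follows by applying Lemma \ref{L3} to the wave packets of the lower modes, in view of the last assertion of Lemma \ref{L1}.

For horizontal $\vc V$ we use approximate waves, whose frequency depends on the height. Let $h\in C_c^\infty(\R^2\setminus\{0\})$ and $\chi\in C_c^\infty(0,1)$, and put
\[
\lambda(k,z)=\pm\sqrt{\omega^2+k^2/b_\ep(z)},\qquad A=h(\xi)\chi(z)\exp(\ii t\ep^{-m}\lambda).
\]
Let $W_\ep$ be the function whose horizontal Fourier transform has the components
\[
s=-\frac{kA}{b_\ep\lambda},\qquad V_\parallel=A,\qquad V_\perp=\frac{\ii\omega A}\lambda,\qquad V_3=\frac{\ii\,\partial_zs}\lambda.
\]
Substitution shows that the Fourier transform of $\ep^m\mathcal L_\ep W_\ep$ is
\[
\Big[\frac{\partial_z(\tre V_3)}{\tre b_\ep},\ 0,\ 0,\ -\frac{\partial_z\lambda}\lambda s\Big].
\]
Take $L=|\log\ep|$ and $\ell=\ep^m\omega L=\ep^{2m-1}L$. On the support of $h$, both $\partial_z\lambda$ and $\partial_z^2\lambda$ are $O(\omega^{-1})$. Hence $|\partial_z^jA|\le cL^j$ for $|t|\le\ell$ and $j=0,1,2$. It follows that, in $L^2\cap L^\infty(\Omega)$,
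\[
W_\ep=O(1),\qquad\Grad W_\ep=O(L),\qquad\ell\,\mathcal L_\ep W_\ep=O(L^3/\omega).
\]
This gives \eqref{c3}.

Next, $b_\ep|s|^2+|V_\parallel|^2+|V_\perp|^2=2|A|^2$ and $V_3=O(L/\omega^2)$. Therefore
\[
\langle W_\ep(t),W_\ep(t')\rangle_\ep=c\int_0^1\!\!\int_{\R^2}\tre|h\chi|^2\exp\big(\ii(t-t')\ep^{-m}\lambda\big)\dd\xi\dd z+o(1).
\]
On the support of $h$ we have $|\partial_k\lambda|\ge c/\omega$ and $|\partial_k^2\lambda|\le C/\omega$. One integration by parts in $k$ bounds the last integral by $c(1+L|t-t'|/\ell)^{-1}$, and \eqref{c4} follows.

Finally, the Fourier transform of $W_\ep(0)$ converges in $L^2$ to $h\chi\,[0,1,\pm\ii,0]$. These limits span a dense subspace of the horizontal velocity fields. Lemma \ref{L3} now yields \eqref{s2}, and the proof of Theorem \ref{T3} is complete.

\end{document}
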